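# Shapes of finite cohomological dimension via nullification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a compact metric space $X$ and a connected countable CW complex $L$, we determine when $X$ has the shape of a compactum for which $L$ is an absolute extensor. This happens exactly when maps out of $X$ lift along every map whose homotopy fibres are killed by $L$-nullification. For $L=K(\mathbb Z,n)$ this characterizes the shapes of compacta of integral cohomological dimension at most $n$. As an application, we show that the continuum obtained by iterating a $v_h$ self-map has the shape of a compactum of cohomological dimension $h+3$, and of none of smaller cohomological dimension. For Kahn's acyclic continuum the value is $4$.

## 1 Introduction

This article is about the following problem: to characterize the compacta (compact metrizable spaces) that have the shape of a compactum of finite integral cohomological dimension. We write
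$$\operatorname{sd}_{\mathbb Z}X=\min\{\dim_{\mathbb Z}Y : Y \text{ a compactum with the shape of } X\}.$$
For covering dimension the answer is classical: $X$ has the shape of a compactum of dimension at most $n$ exactly when every map from $X$ to a polyhedron deforms into the $n$-skeleton ([18], [16, II.1]). The cohomological problem became a different one when Dranishnikov [4] found an infinite-dimensional compactum with $\dim_{\mathbb Z}=3$. Dydak and Walsh [9] later lowered this to $2$. We recall the problem from the list of Dydak and Segal [8], whose wording we have not been able to check, and we know of no earlier solution. By the Edwards–Walsh theorem [21], it asks for the shapes of the cell-like images of finite-dimensional compacta.

A natural test case is Kahn's continuum [13], the inverse limit of Moore spaces under the Adams map. Its homology and homotopy pro-groups vanish, but its shape is nontrivial, so no finite-dimensional compactum has its shape. Ordinary cohomology gives no information about its value of $\operatorname{sd}_{\mathbb Z}$.

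The known constructions of compacta of small cohomological dimension solve extension problems one at a time, replacing each polyhedron by a more complicated one and keeping a chosen class nontrivial (see [4], [5], [9], [15]). We use the same bookkeeping, but we have to keep the entire shape. We therefore leave the polyhedra alone, and change only the bonding maps within their homotopy classes. The following condition says when this is possible.

**The lifting property.** Let $L$ be a connected countable CW complex. A space is *$L$-acyclic* if its $L$-nullification, in the sense of Bousfield [1] and Dror Farjoun [6], is contractible. A compactum $X$ has the *lifting property for $L$* if, whenever $q:E\to B$ is a map of CW complexes with $L$-acyclic homotopy fibres, every map $X\to B$ lifts to $E$ up to homotopy.

We prove that this property holds if and only if $X$ has the shape of a compactum for which $L$ is an absolute extensor, and that being shape dominated by such a compactum is enough (Theorem 3.10). For $L=S^n$ one recovers the classical statement. For $L=K(\mathbb Z,n)$ one obtains the solution of the problem above (Corollary 3.11).

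The criterion can be used to compute. Fix a prime and a height $h\ge1$, and let $X(v)$ be the inverse limit of the iterates of a $v_h$ self-map of a finite complex of type $h$. We prove (Theorem 4.6) that
$$\operatorname{sd}_{\mathbb Z}X(v)=h+3 .$$
For Kahn's continuum this gives $4$, although Dranishnikov's example, which is also detected by mod $p$ $K$-theory, has cohomological dimension $3$. The extra unit comes from the vanishing of products on a limit of suspensions.

Finally, one may ask whether the lifting property can be replaced by a condition on homotopy pro-groups or on generalized cohomology. It cannot. In Appendix A we show that a continuum which these invariants do not distinguish from a point can have $\operatorname{sd}_{\mathbb Z}=\infty$.

## 2 Preliminaries on shape, extension and nullification

We collect the standard facts that we use. A *complex* is a space of the homotopy type of a CW complex, and we replace complexes by CW complexes when convenient. Polyhedra are compact. We write $[X,B]$ for the set of free homotopy classes.

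**2.1. Shape.** See [16, Chapter I].

**S1.** If $X=\varprojlim X_i$ is the limit of a sequence of compacta and $B$ is a complex, then $\varinjlim[X_i,B]\to[X,B]$ is a bijection.

**S2.** Every compactum is the limit of a sequence of polyhedra. Two such sequences with the same terms and homotopic bonding maps have limits of the same shape.

**S3.** If $X$ is shape dominated by $Y$, then $[X,-]$ is a retract of $[Y,-]$ as a functor on complexes.

**2.2. Extension.** For a compactum $Y$ and a CW complex $N$, the notation $N\in AE(Y)$ means that every map from a closed subset of $Y$ to $N$ extends over $Y$.

**E1.** A map from a closed subset of a compactum to a CW complex extends over a neighbourhood. Hence Borsuk's homotopy extension theorem applies, and it is enough to extend maps up to homotopy. In particular, the relation $N\in AE(Y)$ depends only on the homotopy type of $N$, and it holds if $N$ is contractible.

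**E2.** For an abelian group $\pi$, we have $\dim_\pi Y\le n$ if and only if $K(\pi,n)\in AE(Y)$. Also $\dim_{\mathbb Q}Y\le\dim_{\mathbb Z}Y$. See [5, §1].

**E3.** We have $\dim_{\mathbb Z}Y\le n$ if and only if $Y$ is a cell-like image of a compactum of dimension at most $n$ [21].

**2.3. Nullification.** Let $L$ be a connected CW complex. A space $Z$ is *$L$-null* if the inclusion of constant maps $Z\to\operatorname{Map}(L,Z)$ is a weak equivalence. A complex $F$ is *$L$-acyclic* if $Z\to\operatorname{Map}(F,Z)$ is a weak equivalence for every $L$-null $Z$.

Thus $L$-acyclic complexes are nonempty and connected, and every map from one of them to an $L$-null space is null-homotopic. If $L'$ is $L$-acyclic, then so is every $L'$-acyclic complex. For N1–N4 see [1, §§2–4] and [6, Chapters 1–3].

**N1.** Every CW complex $F$ is contained in an $L$-null complex $\mathrm P_LF$, obtained from it by a well-ordered sequence of attachments of cones on the spaces $\Sigma^kL$, $k\ge0$. The complex $F$ is $L$-acyclic if and only if $\mathrm P_LF$ is contractible.

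**N2.** The $L$-acyclic complexes are closed under pointed homotopy colimits and under smash product with any pointed complex. In a fibration or cofibration sequence whose outer terms are $L$-acyclic, the middle term is $L$-acyclic.

**N3.** For connected $F$, the homotopy fibre of $F\to\mathrm P_LF$ is $L$-acyclic.

**N4.** If $F$ is $\Sigma L$-acyclic, then $\Omega F$ is $L$-acyclic.

The next fact is a theorem of Dror Farjoun and Smith, which builds on a lemma of Bousfield ([7], [6, Chapter 4]).

**N5.** If $F$ is $\Sigma L$-acyclic, then $\mathrm P_{\Sigma^2L}F$ is a product of abelian Eilenberg–Mac Lane spaces.

We also use that homotopy pullback along a fixed map preserves homotopy pushouts [17].

## 3 The lifting property

Throughout this section, $L$ is a connected countable CW complex.

**Definition 3.1.** A compactum $X$ *lifts along* a map of complexes $q:E\to B$ if $q_*:[X,E]\to[X,B]$ is surjective. The map $q$ is *$L$-connected* if all its homotopy fibres are $L$-acyclic. We say that $X$ has the *lifting property for $L$* if it lifts along every $L$-connected map.

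**Remark 3.2.** The maps along which $X$ lifts are closed under composition and under homotopy equivalence of maps. By S3, if $Y$ lifts along $q$ and shape dominates $X$, then $X$ lifts along $q$.

**Pushing maps out of cones.** We first show that the lifting property is necessary. Lemma 3.3 and Corollary 3.4 use standard techniques of extension theory, and we claim no novelty for them.

**Lemma 3.3.** *Let $Y$ be a compactum, let $N\in AE(Y)$ be nonempty, and let $B=E\cup CN$ be obtained from a CW complex $E$ by attaching a cone on $N$. If $A\subset Y'\subset Y$ are closed, then every map $\varphi:(Y',A)\to(B,E)$ is homotopic rel $A$ to a map into $E$. In particular, $Y$ lifts along $E\to B$.*

*Proof.* Cut the cone at half height. This writes $B=B_-\cup B_+$, where $B_+$ is a cone, $B_-$ deformation retracts onto $E$, and $B_-\cap B_+$ is a copy of $N$. Put $Y_\pm=\varphi^{-1}(B_\pm)$ and $Y_0=Y_-\cap Y_+$.

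Since $N\in AE(Y)$, the map $\varphi|Y_0$ extends to a map $\psi:Y_+\to N$. As $B_+$ is contractible, E1 applied to $Y_+\times[0,1]$ shows that $\varphi|Y_+$ and $\psi$ are homotopic rel $Y_0$ inside $B_+$. So $\varphi$ is homotopic rel $Y_-$ to a map into $B_-$. Since $A\subset Y_-$, the deformation of $B_-$ onto $E$ finishes the proof. $\square$

**Corollary 3.4.** *Let $Y$ be a compactum.*

1. *If $N\in AE(Y)$ is nonempty, then $\Sigma N\in AE(Y)$.*
2. *If $L\in AE(Y)$, then $F\in AE(Y)$ for every $L$-acyclic CW complex $F$.*

*Proof.* 1. Write $\Sigma N=CN\cup CN$. By Lemma 3.3, a map from a closed subset of $Y$ to $\Sigma N$ deforms into the first cone. It is therefore null-homotopic, and it extends by E1.

2. Let $f:A\to F$ be given, with $A$ closed in $Y$. By N1 and E1 it extends to $\varphi:Y\to\mathrm P_LF$. Let $(F_\alpha)$ be the filtration of N1, with $F_0=F$, and let $\alpha$ be least with $\varphi(Y)\subset F_\alpha$. By compactness, $\alpha$ is zero or a successor. If $\alpha=\beta+1$, then item 1 and Lemma 3.3 deform $\varphi$ rel $A$ into $F_\beta$. Ordinals cannot decrease indefinitely, so after finitely many steps we have an extension of $f$ with values in $F$. $\square$

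**Proposition 3.5.** *If $Y$ is a compactum with $L\in AE(Y)$, then $Y$ has the lifting property for $L$.*

*Proof.* Let $q:E\to B$ be an $L$-connected fibration over a CW complex. A map $Y\to B$ lands in a finite subcomplex, so we may assume that $B$ is finite. Choose a filtration $\emptyset=B_0\subset\dots\subset B_r=B$ that adds one cell at a time. Put $E_j=q^{-1}(B_j)$, and let $M_j$ be the homotopy pushout of
$$E\longleftarrow E_j\longrightarrow B_j .$$
Up to homotopy equivalence, $q$ is the composite $M_0\to M_1\to\dots\to M_r$.

Suppose that $B_{j+1}=B_j\cup D^i$, and let $F$ be the fibre over this cell. Then $E_{j+1}$ is the homotopy pushout of $E_j\leftarrow S^{i-1}\times F\to D^i\times F$. Consequently $M_{j+1}$ is the homotopy pushout of
$$M_j\longleftarrow S^{i-1}\cup_{S^{i-1}\times F}(D^i\times F)\longrightarrow D^i ,$$
where the middle term is itself a homotopy pushout. That term is the join $S^{i-1}*F\simeq\Sigma^iF$. So $M_{j+1}$ is obtained from $M_j$ by attaching a cone on $\Sigma^iF$.

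By Corollary 3.4 and Lemma 3.3, $Y$ lifts along each map $M_j\to M_{j+1}$, hence along $q$. $\square$

**The map associated to an extension problem.** An *extension problem* on a polyhedron $P$ is a pair $(A,f)$, with $A\subset P$ closed and $f:A\to L$. A map $\varphi:X\to P$ *solves* it if $f\varphi:\varphi^{-1}(A)\to L$ extends over $X$.

**3.6.** Given $(A,f)$, extend $f$ over a neighbourhood of $A$ and triangulate $P$ finely. Let $P'$ be the union of the closed simplices that meet $A$, and $P''$ the union of those that do not. We obtain an extension $f':P'\to L$ of $f$, and we have
$$P=P'\cup P'',\qquad A\subset P',\qquad A\cap P''=\emptyset .$$
Put $D=P'\cap P''$ and
$$E=P'\cup_D(P''\times L),$$
where $y\in D$ is glued to $(y,f'(y))$.

There are two evident maps. The map $q:E\to P$ is the inclusion on $P'$ and the first projection on $P''\times L$. The map $g:E\to L$ is $f'$ on $P'$ and the second projection on $P''\times L$. Since $g=fq$ on $q^{-1}(A)$, every map that factors through $q$ solves $(A,f)$.

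**Lemma 3.7.** *The map $q$ of 3.6 is $L$-connected.*

*Proof.* Fix $y\in P$, and write $S_y$ for the homotopy fibre over $y$ of a space $S$ over $P$. The map $E_y\to P_y$ is the map of homotopy pushouts induced by
$$\big(P'_y\leftarrow D_y\to P''_y\times L\big)\longrightarrow\big(P'_y\leftarrow D_y\to P''_y\big).$$
If $Z$ is $L$-null, then $\operatorname{Map}(P''_y,Z)\to\operatorname{Map}(P''_y\times L,Z)$ is a weak equivalence. Hence so is $\operatorname{Map}(P_y,Z)\to\operatorname{Map}(E_y,Z)$. Since $P_y$ is contractible, $E_y$ is $L$-acyclic. $\square$

**Lemma 3.8.** *For a compactum $X$, the following are equivalent.*

1. *$X$ lifts along all the maps $q$ of 3.6.*
2. *For every extension problem on a polyhedron $P$, every map $X\to P$ is homotopic to one that solves it.*

*Proof.* Item 1 implies item 2 by the last sentence of 3.6. For the converse, apply item 2 to the problem $(P',f')$. A given map $X\to P$ is then homotopic to a map $\varphi$ for which there is $\gamma:X\to L$ with $\gamma=f'\varphi$ on $\varphi^{-1}(P')$. The maps $\varphi$ on $\varphi^{-1}(P')$ and $(\varphi,\gamma)$ on $\varphi^{-1}(P'')$ glue to a lift $X\to E$ of $\varphi$. $\square$

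**Changing the bonding maps.** We now prove that these particular lifting conditions are sufficient. The enumeration of extension problems is that of Dranishnikov [5, §5].

**Proposition 3.9.** *If $X$ lifts along all the maps of 3.6, then $X$ has the shape of a compactum $Y$ with $L\in AE(Y)$.*

*Proof.* Write $X=\varprojlim X_j$, with the $X_j$ triangulated polyhedra. We choose indices $j_0<j_1<\cdots$, put $Y_i=X_{j_i}$, and construct maps $r_i:Y_{i+1}\to Y_i$ homotopic to the original bonding maps.

As soon as $Y_m$ has been chosen, we list a sequence of extension problems $(A_{m,k},f_{m,k})$, $k\in\mathbb N$, on it. The list is to contain every subcomplex $A$ of every iterated barycentric subdivision of $Y_m$, together with a representative of each class in $[A,L]$. This is possible because $L$ is countable. Fix a surjection $i\mapsto(m(i),k(i))$ from $\mathbb N$ onto $\mathbb N\times\mathbb N$ with $m(i)\le i$.

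Start with $j_0=0$, and suppose that $Y_0,\dots,Y_i$ and the maps between them have been chosen. Pull the problem numbered $(m(i),k(i))$ back to $Y_i$ along the new bonding maps. Let $q:E\to Y_i$ be the map that 3.6 associates to the resulting problem.

The projection $X\to Y_i$ lifts along $q$. By S1 there are $j_{i+1}>j_i$ and $\psi:X_{j_{i+1}}\to E$ such that $q\psi$ is homotopic to the original bonding map. Put $r_i=q\psi$. Then the composite $Y_{i+1}\to Y_{m(i)}$ solves the problem numbered $(m(i),k(i))$.

Let $Y=\varprojlim(Y_i,r_i)$, with projections $\pi_i$. By S2, $Y$ has the shape of $X$.

Let $A\subset Y$ be closed and let $f:A\to L$. Since $A=\varprojlim\pi_m(A)$, by S1 we have $f\simeq f_m\pi_m|A$ for some $m$ and some $f_m:\pi_m(A)\to L$. By E1, $f_m$ extends over a subcomplex of a sufficiently fine barycentric subdivision of $Y_m$. Hence, for some $k$,
$$\pi_m(A)\subset A_{m,k}\qquad\text{and}\qquad f\simeq f_{m,k}\pi_m|A .$$
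The problem numbered $(m,k)$ is solved by some $Y_{i+1}\to Y_m$, and therefore by $\pi_m$. So $f_{m,k}\pi_m|A$ extends over $Y$, and by E1 so does $f$. $\square$

We can now assemble the characterization.

**Theorem 3.10.** *Let $L$ be a connected countable CW complex. For a compactum $X$, the following are equivalent.*

1. *$X$ has the shape of a compactum $Y$ with $L\in AE(Y)$.*
2. *$X$ is shape dominated by a compactum $Y$ with $L\in AE(Y)$.*
3. *$X$ has the lifting property for $L$.*
4. *For every extension problem on a polyhedron $P$, every map $X\to P$ is homotopic to one that solves it.*

*Proof.* The implication $1\Rightarrow2$ is trivial. Proposition 3.5 and Remark 3.2 give $2\Rightarrow3$. Lemmas 3.7 and 3.8 give $3\Rightarrow4$. Lemma 3.8 and Proposition 3.9 give $4\Rightarrow1$. $\square$

Taking $L=K(\mathbb Z,n)$ and using E2 and E3, we obtain the following.

**Corollary 3.11.** *Let $n\ge1$. For a compactum $X$, the following are equivalent.*

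1. *$\operatorname{sd}_{\mathbb Z}X\le n$.*
2. *$X$ has the shape of a cell-like image of a compactum of dimension at most $n$.*
3. *$X$ lifts along every map whose homotopy fibres are $K(\mathbb Z,n)$-acyclic.* $\square$

## 4 The periodic continua

Fix a prime $p$ and an integer $h\ge1$, and let $K(h)$ be Morava $K$-theory. Let $V$ be a simply connected finite pointed complex of type $h$, with one $0$-cell and with $p$-torsion reduced homology. Let $v:\Sigma^dV\to V$, $d>0$, be a $v_h$ self-map: it induces an isomorphism on $K(h)_*$ and is nilpotent on the other Morava $K$-theories. Such data exist for all $p$ and $h$ by [11]. We use the same letter for the suspensions of $v$, and write $v^k$ for its iterates.

**Definition 4.1.** The continuum $X(v)$ is the limit of a sequence of polyhedra realizing
$$V\xleftarrow{\ v\ }\Sigma^dV\xleftarrow{\ v\ }\Sigma^{2d}V\xleftarrow{\ v\ }\cdots .$$
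By S2 its shape is well defined. For $h=1$, a Moore space $V$ and the Adams map $v$, it is Kahn's continuum [13].

**4.2.** For a pointed space $F$, let $v^{-1}\pi_*(F;V)$ be the result of inverting $v$ in $\pi_*\operatorname{Map}_*(V,F)$. These are the homotopy groups of a periodic spectrum $\Phi_vF$, with
$$\Omega^\infty\Phi_vF\simeq\operatorname{hocolim}_k\operatorname{Map}_*(\Sigma^{kd}V,F).$$
They take fibration sequences to long exact sequences. Let $T(h)$ be the telescope of a $v_h$ self-map of a finite spectrum of type $h$. We use three published results.

**K1.** The spectrum $\Phi_vF$ is $T(h)$-local (Kuhn [14, Theorem 4.2]; see also [10, §2]).

**K2.** For a finite abelian $p$-group $\pi$, the reduced $T(h)$-homology of $K(\pi,h+1)$ vanishes (Carmeli, Schlank and Yanovski [2, Theorem D]).

**K3.** The reduced $K(h)$-homology of $K(\mathbb Z,h+2)$ vanishes. That of $K(\mathbb Z,h+1)$ contains a nonzero element $b$ whose Pontryagin power $b^p$ is a unit multiple of $b$ (Ravenel and Wilson [19, §12]; for $p=2$ see [12, Appendix]).

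We put $H=K(\mathbb Z,h+2)$. The map $K(\mathbb Z/p^\infty,h+1)\to H$ is a mod $p$ homology equivalence, and its source is a colimit of the spaces in K2. So the reduced $T(h)$-homology of $H$ vanishes.

**The upper bound.** The next lemma follows the methods of Bousfield [1].

**Lemma 4.3.** *If $F$ is a pointed $K(\mathbb Z,h+3)$-acyclic complex, then $v^{-1}\pi_*(F;V)=0$.*

*Proof.* The bar construction $BH=K(\mathbb Z,h+3)$ has a filtration with quotients $\Sigma^jH^{\wedge j}$, $j\ge1$. By N2 it is $\Sigma H$-acyclic, and hence so is $F$.

Put $F_1=F$, and define inductively a fibration sequence
$$F_{j+1}\longrightarrow F_j\longrightarrow\mathrm P_{\Sigma^{j+1}H}F_j .$$
By N3, each $F_j$ is $\Sigma^jH$-acyclic. By N5, the base is a product of Eilenberg–Mac Lane spaces. The $v$-periodic homotopy groups of such a product vanish, because $v^k$ is zero in reduced ordinary cohomology when $kd>\dim V$. Therefore
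$$v^{-1}\pi_*(F_j;V)\cong v^{-1}\pi_*(F;V)\qquad\text{for all } j .$$

Take $j>\dim V$. By N4, $\Omega^iF_j$ is $H$-acyclic for $0\le i\le\dim V$. Adding the cells of $V$ one at a time builds $\operatorname{Map}_*(V,F_j)$ out of these loop spaces by fibrations. So $\operatorname{Map}_*(V,F_j)$ is $H$-acyclic, by N2.

On the other hand, $\Omega^\infty\Phi_vF_j$ is $H$-null, by K1 and the vanishing of the reduced $T(h)$-homology of $H$. The natural map
$$\operatorname{Map}_*(V,F_j)\longrightarrow\Omega^\infty\Phi_vF_j$$
is therefore null-homotopic. On homotopy groups it is the localization map, and every element of the localization lies in its image after multiplication by a power of $v$. Hence the localization is zero. $\square$

**Proposition 4.4.** $\operatorname{sd}_{\mathbb Z}X(v)\le h+3$.

*Proof.* We check condition 3 of Corollary 3.11. Let $q:E\to B$ be a $K(\mathbb Z,h+3)$-connected map. By S1, a map $X(v)\to B$ is represented by some $\varphi:\Sigma^{kd}V\to B$ with $k\ge1$. Base $B$ at the image of the base point, and let $F$ be the homotopy fibre there.

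We have an exact sequence of pointed homotopy sets, compatible with precomposition by $v$:
$$[\Sigma^{kd}V,E]_*\longrightarrow[\Sigma^{kd}V,B]_*\xrightarrow{\ \partial\ }[\Sigma^{kd-1}V,F]_* .$$
By Lemma 4.3, $\partial(\varphi v^l)$ is trivial for large $l$. So $\varphi v^l$ lifts to $E$, and it represents the same map on $X(v)$. $\square$

**The lower bound.** Although $H$ is $K(h)$-acyclic, it carries nontrivial local systems of $K(h)$-modules. This is the phenomenon behind twisted $K$-theory and its analogues at higher height [20]. We use two local systems whose homology vanishes, but whose product pairs nontrivially into a constant one.

**Proposition 4.5.** $\operatorname{sd}_{\mathbb Z}X(v)>h+2$.

*Proof.* Suppose not. By E2, Lemma 3.3 and Remark 3.2, $X(v)$ then lifts along every inclusion $E\to E\cup CH$. We construct such an inclusion along which it does not lift.

Let $G$ be a topological abelian group of type $K(\mathbb Z,h+1)$, so that $H\simeq BG$. For a pointed $G$-space or a spectrum with $G$-action, we write $M_{hG}=EG_+\wedge_GM$.

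*Step 1: two stable classes.* Let $I$ be the fibre of the augmentation $\Sigma^\infty_+G\to\mathbb S$, with $G$ acting by translation. It is connective, and $\pi_*(K(h)\wedge I)$ is the reduced $K(h)$-homology of $G$. Moreover $I_{hG}\simeq\Sigma^{-1}\Sigma^\infty H$, so by K3
$$(K(h)\wedge I)_{hG}\simeq0 .$$

The map $G\times G\to G$, $(g,g')\mapsto g^{-1}g'$, is invariant under diagonal translation. Together with the multiplication of $K(h)$, it induces a map
$$m:\big((K(h)\wedge I)\wedge(K(h)\wedge I)\big)_{hG}\longrightarrow K(h)\wedge\Sigma^\infty_+G .$$

Let $b$ be as in K3, and let $\bar b$ be its image under the inversion of $G$. Since $V$ has type $h$, there is a nonzero stable map $z$ from a shift of $V$ to $K(h)$. Define stable maps
$$x=z\cdot\bar b:\Sigma^sV\to K(h)\wedge I,\qquad y=b^{p-1}:S^t\to K(h)\wedge I,$$
where $s,t$ are the appropriate integers. Then $m(x\wedge y)=z\cdot b^p$.

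The element $b^p$ is nonzero and $K(h)_*$ is a graded field. So multiplication by $b^p$ is a split monomorphism from a shift of $K(h)$ to $K(h)\wedge\Sigma^\infty_+G$. As $v$ is an isomorphism in $K(h)$-cohomology, we obtain
$$m(x\wedge y)\circ v^l\ne0\qquad\text{for all } l\ge0. \tag{$*$}$$

The spectrum $K(h)$ is the colimit of its covers $\tau_{\ge-j}K(h)$, and the sources of $x$ and $y$ are finite. Hence, for $j$ large, $x$ and $y$ lift to
$$N=\tau_{\ge-j}K(h)\wedge I,$$
and their lifts become null in $N_{hG}$. We fix such a $j$ and such lifts.

*Step 2: passing to spaces.* For positive integers $a_1,a_2$, put
$$U_1=\Sigma^{a_1}V,\qquad U_2=S^{a_2},\qquad J_1=\Omega^\infty\Sigma^{a_1-s}N,\qquad J_2=\Omega^\infty\Sigma^{a_2-t}N .$$
The lifts of $x$ and $y$ give maps $x_i:U_i\to J_i$.

If $M$ is a $c$-connective spectrum with $G$-action and $c\ge2$, then $(\Omega^\infty M)_{hG}\to\Omega^\infty(M_{hG})$ is $(2c-1)$-connected. Indeed, $\Sigma^\infty\Omega^\infty M\to M$ is $2c$-connected, homotopy orbits preserve connectivity, and Freudenthal's theorem applies to $(\Omega^\infty M)_{hG}$.

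In our case both $\dim U_i$ and the connectivity of $J_i$ differ from $a_i$ by constants. So for $a_1,a_2$ large, each composite
$$U_i\xrightarrow{\ x_i\ }J_i\longrightarrow(J_i)_{hG}$$
is null-homotopic. We choose $a_1,a_2$ this large, and such that $a_1+a_2=kd$ for some $k$. Then $U_1\wedge U_2\simeq\Sigma^{kd}V$.

*Step 3: the map to be lifted.* Let $E=EG\times_G(J_1\times J_2)$. The base point gives a section $H\to E$ of the projection $E\to H$, and
$$B=E\cup CH\simeq(J_1\times J_2)_{hG}.$$
The quotient map to the smash product, followed by $m$, gives
$$\mu:B\longrightarrow(J_1\wedge J_2)_{hG}\longrightarrow\Omega^\infty\Sigma^{kd-s-t}\big(K(h)\wedge\Sigma^\infty_+G\big).$$
This map is constant on $(J_1\vee J_2)_{hG}=(J_1)_{hG}\vee(J_2)_{hG}$.

By Step 2, the restriction of $x_1\times x_2:U_1\times U_2\to B$ to $U_1\vee U_2$ is null-homotopic inside $(J_1\vee J_2)_{hG}$. Such a null-homotopy defines a map
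$$\xi:\Sigma^{kd}V\simeq(U_1\times U_2)\cup C(U_1\vee U_2)\longrightarrow B .$$
Since $\mu$ is constant on the null-homotopy, $\mu\xi$ is adjoint, up to sign, to a shift of $m(x\wedge y)$. By $(*)$, $\mu\xi v^l$ is essential for every $l$.

*Step 4: there is no lift.* Suppose that the map $X(v)\to B$ represented by $\xi$ lifts to $E$. By S1, $\xi v^l$ then lifts to a map $\psi:\Sigma^{(k+l)d}V\to E$ for all large $l$.

For large $l$ the source is $(h+2)$-connected, so its map to $H$ is null-homotopic, and $\psi$ deforms into the fibre $J_1\times J_2$. A map from a suspension to a product deforms into the wedge, because it is the sum of its two components. So $\psi$ deforms into $J_1\vee J_2$, on which $\mu$ is constant. Thus $\mu\xi v^l$ is null-homotopic, contradicting Step 3. $\square$

Propositions 4.4 and 4.5 together give the value announced in the introduction.

**Theorem 4.6.** *For every prime $p$, every $h\ge1$ and every $v_h$ self-map $v$ as above,*
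$$\operatorname{sd}_{\mathbb Z}X(v)=h+3 .$$
*In particular, Kahn's continuum has the shape of a cell-like image of a $4$-dimensional compactum, and does not have the shape of a cell-like image of a $3$-dimensional one.* $\square$

## Appendix A. On cohomological criteria

A compactum with $\operatorname{sd}_{\mathbb Z}X\le n$ has no Čech cohomology above degree $n$, and one might hope for a converse. We show that the converse fails even if all generalized cohomology theories vanish. The continuum we use is a simply connected variant of the Case–Chamberlin curve [3], and we claim no originality for its construction.

Put $m_k=2\cdot3^k+1$ and $C_k=S^{m_k}\vee S^{m_k}$, and let $\iota_1,\iota_2$ be the inclusions of the two spheres. Define $C_{k+1}\to C_k$ on the two spheres by the Whitehead products $[\iota_1,[\iota_1,\iota_2]]$ and $[\iota_2,[\iota_1,\iota_2]]$. Let $C=\varprojlim C_k$.

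**Proposition A.1.** *The homotopy pro-groups, the reduced homology pro-groups and all the reduced generalized Čech cohomology groups of $C$ vanish. However, $C$ is not shape dominated by any compactum of finite rational cohomological dimension. In particular, $\operatorname{sd}_{\mathbb Z}C=\infty$.*

*Proof.* The connectivity of $C_k$ tends to infinity. The bonding maps have null-homotopic suspensions, since they are given by Whitehead products. This proves the first assertion.

Since $m_k$ is odd, $\pi_*(\Omega C_k)\otimes\mathbb Q$ is a free Lie algebra on two generators of the same even degree. The two Whitehead products correspond to linearly independent homogeneous elements of the same degree. By the Shirshov–Witt theorem, they freely generate a free subalgebra. So all the bonding maps are injective on rational homotopy. By S1, the composite $C\to C_k\to(C_k)_{\mathbb Q}$ is essential for every $k$.

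Suppose that $C$ is shape dominated by a compactum $Y$ with $\dim_{\mathbb Q}Y\le n$. We may take $n\ge3$ odd, so that $L=K(\mathbb Q,n)$ is the rational sphere $S^n_{\mathbb Q}$. By Theorem 3.10, $C$ has the lifting property for $L$.

An $n$-connected rational space is built from a point by attaching cones on the spheres $S^j_{\mathbb Q}$, $j\ge n$, so it is $L$-acyclic by N2. For $m_k\ge n+2$ this applies to $\Omega(C_k)_{\mathbb Q}$. Hence $C$ lifts along the path fibration of $(C_k)_{\mathbb Q}$, and every map $C\to(C_k)_{\mathbb Q}$ is null-homotopic. This contradicts the previous paragraph.

The last assertion follows from $\dim_{\mathbb Q}\le\dim_{\mathbb Z}$. $\square$
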